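# Root-$n$ Inference in Partially Linear Quantile Regression Models under Minimal Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much smoothness is needed for root-$n$ inference on the treatment coefficient in a heteroscedastic partially linear quantile regression. The answer is an explicit threshold involving the confounding function, the propensity score, and the error density as a function of both the outcome and the covariates. Above the threshold we construct uniformly valid confidence intervals of length $O_P(n^{-1/2})$. Below it every estimator is polynomially slower. For Lipschitz error densities the usual $n^{-1/4}$ rate for the confounding function is the exact dividing line, even in a randomized experiment. For smoother densities it can be broken, and our estimator remains semiparametrically efficient down to the threshold.

## 1 Introduction

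A quantile treatment effect describes how a treatment moves one part of the outcome distribution when confounders are held fixed. A standard specification is the heteroscedastic partially linear model
$$\tau\text{-quantile}(y\mid d,z)=d\alpha_\tau+g_\tau(z).$$
Belloni, Chernozhukov and Kato [1] constructed uniformly valid root-$n$ confidence intervals for $\alpha_\tau$. They assume approximate sparsity of $g_\tau$, of a density-weighted regression of $d$ on the controls, and of the neighboring conditional quantiles used to estimate the error density. This leaves a basic question. How much must be assumed about the confounding function, the treatment and the density for such intervals to exist at all?

We answer it for Hölder classes. Let $z\in[0,1]^D$ and let $d$ be binary. Suppose that $g_\tau$, the propensity score and the conditional error density have smoothness $aD$, $bD$ and $cD$ in $z$. Suppose also that the error density has smoothness $\gamma\ge1$ in its argument. The covariate density need not be smooth. Then root-$n$ inference is possible when $a>a^*$ and impossible when $a<a^*$, where
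$$a^*=\max\left\{\frac14,\ \ \frac1{2\gamma},\ \ \frac12-b,\ \ \frac12-\Big(1-\frac1{2\gamma}\Big)c\right\}.\tag{1}$$
The third term is the familiar one from mean regression. The other three persist when treatment is assigned by a fair coin, a case in which mean regression needs no smoothness at all.

The difficulty is a conflict between two kinds of smoothing. Correcting the error of a pilot estimate of $g_\tau$ requires the error density. A kernel with bandwidth $h$ uses about $nh$ observations, so it supports at most $nh$ basis functions. Small kernel bias calls for a small $h$, while small approximation error calls for nearly $n$ basis functions. We give each resolution its own bandwidth. The part of the pilot error at resolution $k$ has size $k^{-a}$, and we pair it with a bandwidth slightly above $k/n$. Thus wide bandwidths multiply only small quantities.

Root-$n$ estimators for this model were developed in [9, 11, 4], and Lee [11] derived the efficiency bound. For a class with approximation error $k^{-a}$, the condition in [1] that the cube of the sparsity be $o(n)$ means $a>1$. Cross-fitted orthogonal scores [6] call for the rate $o(n^{-1/4})$, that is $a>1/2$, and for a rate on the weighted regression. Zhong and Wang [20] obtain asymptotic normality at a fixed law for a neural network estimator when the effective value of $a$ exceeds $1/2$. To our knowledge, neither a root-$n$ estimator for $a\le1/2$ nor a matching necessary condition was known in the heteroscedastic model.

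For means, the condition $a+b>1/2$ is due to Donald and Newey [7] and Robins et al. [15, 16]; see also [12, 13]. Zhang, Liu and Zhang [19] extend higher-order corrections to implicitly defined parameters such as unconditional quantile effects. In our model an entire unknown function sits inside the indicator of the score.

Several ingredients are borrowed. Products of independent estimates come from Newey and Robins [13], multiresolution truncation from [15], and the kernel Hessian from Powell [14]. Our recursion resembles $L_2$ boosting [3]. The lower bounds use sign mixtures as in [16], the confounding of mean and variance as in [17], and high-frequency perturbations as in deconvolution [8]. The first two terms of (1) have analogues for integral functionals [2] and for smooth functionals of a Gaussian mean [10].

We do not settle the boundary $a=a^*$ or the exact rate below it. We also do not treat sparse classes with an unknown ordering, which [1] allows.

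**Notation.** We write $w=(d,z)$, and $\|\cdot\|_q$ and $\langle\cdot,\cdot\rangle$ for the norms and inner product under the law of $w$. The relation $\lesssim$ hides constants that depend only on the fixed parameters of the model and the method. The relation $\lessapprox$ also hides powers of $\log n$. Fix $M>1$. A function is in $\mathcal H(s)$ if its derivatives of order below $s$ are bounded by $M$, and those of order $\lceil s\rceil-1$ are Hölder with exponent $s-\lceil s\rceil+1$ and constant $M$. The class $\mathcal H(0)$ contains all functions bounded by $M$.

## 2 Setting

We observe $n$ independent copies of $(y,d,z)$, where
$$y=q(w)+\epsilon,\qquad q(w)=d\alpha_\tau+g_\tau(z),\qquad P(\epsilon\le0\mid w)=\tau .\tag{2}$$
Let $f(t\mid w)$ be the conditional density of $\epsilon$. Put $f=f(0\mid w)$, $\pi(z)=E[d\mid z]$ and $\psi^0=\tau-1\{\epsilon\le0\}$.

We use nested spaces $\mathcal V_k$, indexed by the powers of a base $\lambda$, in two designs.

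- In the *Hölder design*, $z\in[0,1]^D$ and $\lambda=2^D$. The members of $\mathcal V_k$ have the form $p_0(z)+d\,p_1(z)$ on each of $k$ dyadic cubes. The polynomials have degree at most $\lceil\gamma\rceil\lceil aD\rceil+\lceil bD\rceil+\lceil cD\rceil$.
- With *ordered controls*, $z=(x_1,x_2,\dots)$, $\lambda=2$ and $\mathcal V_k=\mathrm{span}(d,x_1,\dots,x_k)$.

In the first design let $L\phi=\int\{\phi(1,z)-\phi(0,z)\}\,dz$. In the second let $L\phi$ be the coefficient of $d$. In both, $Lq=\alpha_\tau$.

### 2.1 Methods

Fix a small $\eta>0$. Let $k_0$, $k_J$ and $N$ be the largest powers of $\lambda$ not exceeding $n^{1/(2a+1)}$, $n^{1-2\eta}$ and $n^{1-\eta}$. Set
$$k_j=\lambda^jk_0,\qquad h_j=k_j/N,\qquad \delta=k_0^{-a}\log^3n .$$
Let $K$ be a smooth kernel supported in $[-1,1]$, with integral one and vanishing moments of orders $1,\dots,\lceil\gamma\rceil$. Put $K_h=K(\cdot/h)/h$.

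Every auxiliary fit uses a new subsample of size $m=\lfloor n/\log^4n\rfloor$, and $\mathbb E_m$ denotes its average. Only $O(\log^3n)$ subsamples are needed. The average over the remaining $n(1-o(1))$ observations is $\mathbb E_n$.

**Algorithm 2.1** (Multiscale correction).

*Step 1.* Compute $\hat q$ by quantile regression on $\mathcal V_{k_0}$, using only degree $\lceil aD\rceil$ in the Hölder design. Put $e=y-\hat q(w)$ and $\psi=\tau-1\{e\le0\}$.

*Step 2.* For $0\le j\le J$ and a basis $\mathbf x$ of $\mathcal V_{k_j}$, set $\Pi_j(w,\tilde w)=\mathbf x(w)'\{\mathbb E_m[K_{h_J}(e)\mathbf x\mathbf x']\}^{-1}\mathbf x(\tilde w)$.

*Step 3.* Start from $R_0=\psi$. For $j=0,\dots,J$, each time on a new subsample, set
$$U_j(\cdot)=\mathbb E_m[\Pi_j(\cdot,w)R_j],\qquad R_{j+1}=R_j-K_{h_j}(e)U_j(w).$$
Write $U=\sum_jU_j$ and $R=R_{J+1}$.

*Step 4.* With $\hat v(w)=L\Pi_J(\cdot,w)$, set
$$\check\alpha_\tau=L(\hat q+U)+\mathbb E_n[\hat vR],\qquad \hat\sigma_n^2=\tau(1-\tau)\mathbb E_n[\hat v^2].$$

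A *copy* of $U$ repeats Step 3 on new subsamples, keeping Steps 1 and 2 fixed.

### 2.2 Estimation of the Conditional Density

When $a\le1/2$ we need a second-order correction and a nearly unbiased estimate of $1/f$. Here $d$ is binary and the design is Hölder. Let $S_k[Y]$ be the least squares fit of $Y$ on $\mathcal V_k$ from a new subsample. Let $\mathcal B$ be the set of integer powers of $\lambda$ in $[\delta,1]$. Put $\Delta_1=K_1$, and $\Delta_h=K_h-K_{\lambda h}$ for $h<1$. With a new copy $\tilde U$ of $U$, define
$$F_h=S_{Nh}[\Delta_h(e)],\qquad \dot F_h=S_{Nh^3}[-\Delta_h'(e)],\qquad \hat f=\sum_{h\in\mathcal B}\big(F_h+\tilde U\dot F_h\big).$$
From independent copies $\hat f^{(s)}$ form the geometric series
$$V=\frac1M\sum_{r=0}^{\lceil\log^2n\rceil}\ \prod_{s=1}^r\big(1-\hat f^{(s)}/M\big).$$
Let $\hat\pi=S_N[d]$, fitted on the functions of $z$ alone. With $f_d=f(0\mid d,z)$ put
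$$\omega=\frac{f_0^2f_1^2}{\pi f_1^2+(1-\pi)f_0^2}.$$
Estimate it by $\hat\omega$, plugging in new copies of $\hat f$ and $\hat\pi$ clipped to $[1/M,M]$ and $[1/M,1-1/M]$.

**Algorithm 2.2** (Second-order multiscale correction).

*Step 1.* Run Steps 1–3 of Algorithm 2.1. On disjoint new subsamples compute a copy $(U_l')$ of $(U_j)$, and $(F_h)$, $V$, $\hat\pi$, $\hat\omega$.

*Step 2.* With $h_{jl}=(h_jh_l)^{1/3}$, set
$$\Psi=R-\sum_jU_j\sum_{h\in\mathcal B,\,h<h_j}F_h+\frac12\sum_{j,l}U_jU_l'\,K_{h_{jl}}'(e).$$

*Step 3.* Let $\iota=\hat\omega\,(d-\hat\pi)$ and $\hat\alpha(z)=(\hat q+U)(1,z)-(\hat q+U)(0,z)$. Set
$$\check\alpha_\tau=\frac{\mathbb E_n[\iota\{d\,\hat\alpha(z)+V\Psi\}]}{\mathbb E_n[\iota d]},\qquad \hat\sigma_n^2=\frac{\tau(1-\tau)}{|\mathbb E_n[\iota d]|}.$$

**Comment 2.1** (Tuning). The methods use known lower bounds on smoothness. In Algorithm 2.1 we replace $a$ by $\min(a,1)$, may take $\gamma=1$ and $b=c=0$, and require $a(1-2\eta)>1/2$. In Algorithm 2.2 we replace $a$ by $\min(a,1/2)$ and take $\eta$ small enough, depending on $(a,b,c,\gamma)$. The repeated splitting serves the proofs, and we make no claim about small samples.

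## 3 Theoretical Analysis

### 3.1 Regularity Conditions

Fix $\tau\in(0,1)$, $a>0$, $b,c\ge0$ and $\gamma\ge1$.

**Condition Q($\gamma$).** *Model (2) holds with $d\in[0,1]$ and $|\alpha_\tau|\le M$. For all $w$, $f(\cdot\mid w)\in\mathcal H(\gamma)$ and $f(0\mid w)\ge1/M$.*

**Condition H($a$).** *The density of $z$ on $[0,1]^D$ lies in $[1/M,M]$, $\mathrm{Var}(d\mid z)\ge1/M$, and $g_\tau\in\mathcal H(aD)$.*

**Condition S($b,c$).** *The treatment is binary, $\pi\in\mathcal H(bD)$, and $f(t\mid d,\cdot)\in\mathcal H(cD)$ for all $t$ and $d$.*

Let $\mathcal P$ be the set of laws satisfying these three conditions. Condition Q(1) corresponds to the density assumption AS(iii) of [1]. The values $b=0$ and $c=0$ impose no smoothness. For ordered controls we use the following condition.

**Condition O($a$).** *We have $|x_j|\le M$. Every finite combination $\phi=\xi_0d+\sum_j\xi_jx_j$ satisfies $\|\xi\|/M\le\|\phi\|_2\le\|\phi\|_4\le M\|\xi\|$. Also $g_\tau=\sum_j\beta_jx_j$, with $\sum_{j\ge k}\beta_j^2\le Mk^{-2a}$ for all $k\ge1$.*

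### 3.2 Main Results

**Theorem 1** (The threshold). *Let $a^*$ be given by (1).*

*(i) Suppose $a>a^*$. Use Algorithm 2.1 if $a^*=1/2$ and Algorithm 2.2 if $a^*<1/2$. Along every sequence $P_n\in\mathcal P$,*
$$\hat\sigma_n^{-1}\sqrt n(\check\alpha_\tau-\alpha_\tau)\rightsquigarrow N(0,1),\qquad \hat\sigma_n=O_P(1).\tag{3}$$
*If $a^*<1/2$, the estimator has the efficient influence function of [11]:*
$$\check\alpha_\tau-\alpha_\tau=\frac{\mathbb E_n[\psi^0v]}{E[v^2]}+o_P(n^{-1/2}),\qquad v=f\Big(d-\frac{E[f^2d\mid z]}{E[f^2\mid z]}\Big).$$

*(ii) Suppose $a<a^*$ and $M\ge M_0(\tau,\gamma)$. There is $\kappa>0$ such that*
$$\liminf_{n\to\infty}\ \inf_{\tilde\alpha}\ \sup_{P\in\mathcal P}P\big(|\tilde\alpha-\alpha_\tau|\ge n^{-1/2+\kappa}\big)\ge\frac12,$$
*where the infimum is over all estimators. If $a$ is below the first, second or fourth term of (1), the supremum may be restricted to laws with $z$ uniform and $\pi\equiv1/2$.*

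**Corollary 1** (Confidence intervals). *Fix $\xi\in(0,1/2)$. In case (i), the coverage of $\check\alpha_\tau\pm\hat\sigma_n\Phi^{-1}(1-\xi/2)/\sqrt n$ tends to $1-\xi$ uniformly over $\mathcal P$. In case (ii), any intervals with uniform asymptotic coverage at least $1-\xi$ satisfy*
$$\liminf_{n\to\infty}\ \sup_{P\in\mathcal P}P\big(\text{length}\ge n^{-1/2+\kappa}\big)\ge1-2\xi .$$

**Comment 3.1** (The $n^{-1/4}$ rule). The estimation rate $n^{-a/(2a+1)}$ for $g_\tau$ equals $n^{-1/4}$ at $a=1/2$. By (1), $a^*=1/2$ exactly when $\gamma=1$, $b=0$ or $c=0$. In these cases the exponent $1/4$ cannot be lowered. In every other case efficient inference is possible at slower rates. The limit is $n^{-1/6}$, which corresponds to $a=1/4$.

**Comment 3.2** (Common smoothness). If $aD=bD=cD=\gamma=s\ge1$, the condition $a>a^*$ reads
$$s>\max\big\{\sqrt{D/2},\ (D+1)/4\big\}.$$
With seven covariates this is $s>2$, whereas the $n^{-1/4}$ rule asks for $s>3.5$.

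### 3.3 General Treatments and Many Controls

**Theorem 2.** *Let $a>1/2$. Along every sequence of laws satisfying Q(1) and either H($a$) or O($a$), Algorithm 2.1 satisfies (3).*

The treatment may be continuous here. No structure is imposed on how the treatment or the error density depends on $z$. For ordered controls, this lowers the requirement of [1] from $a>1$ to $a>1/2$. It also removes the assumptions on the weighted regression and the neighboring quantiles.

# Appendix

## A Analysis of the Estimators

We condition on the subsamples of Steps 1–2 of Algorithm 2.1 and on the regressors of all least squares fits. We work on the events of Lemmas 1 and 3. The remaining estimates are random functions of $w$, independent when built from different subsamples. For such a function write
$$\bar X=EX,\qquad |X|_*=\sup_w\{EX(w)^2\}^{1/2},\qquad [X]=\sup_{\|\phi\|_2\le1}\{\mathrm{Var}\langle X,\phi\rangle\}^{1/2}.$$
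The last is a seminorm, and $[TX]\le\|T\|\,[X]$ for a nonrandom operator $T$ bounded in $L_2$.

Let $u=q-\hat q$ and $G(t)=P(e\le t\mid w)$, so that $G(u)=\tau$ and $G'(u)=f$. Put
$$A=E[\psi\mid w]=G(u)-G(0),\qquad B=G'(0),\qquad B_h=E[K_h(e)\mid w].$$
When $\gamma>1$, also put $\dot B=G''(0)$ and $\dot B_h=-E[K_h'(e)\mid w]$. For $h\le1$, Condition Q gives
$$\begin{gathered}|A-Bu|\lesssim u^2,\qquad |B_h-B|\lesssim h^\gamma,\qquad |\dot B_h-\dot B|\lesssim h^{\gamma-1},\\ E[K_h(e)^2\mid w]\lesssim h^{-1},\qquad E[K_h'(e)^2\mid w]\lesssim h^{-3}.\end{gathered}\tag{4}$$

Let $\|\cdot\|_\circ$ be the supremum norm under H and the $L_2$ norm under O. For $\phi,\chi$ in the span of $u$ and the spaces $\mathcal V_k$, both designs satisfy
$$|L\phi|\lesssim\|\phi\|_2,\qquad \|\phi\chi\|_2\lesssim\|\phi\|_2\|\chi\|_\circ,\qquad \|u^2\|_\circ\lesssim\|u\|_\circ^2.\tag{5}$$
Also $\|\phi\|_\infty\lesssim\sqrt k\,\|\phi\|_2$ on $\mathcal V_k$. Define $T_j\phi(w)=\langle\Pi_j(w,\cdot),\phi\rangle$.

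Lemmas 1 and 2 apply to both algorithms.

**Lemma 1** (Pilot and kernels). *With probability tending to one, the following hold.*

*(i) $\|u\|_\circ\le\delta$ and $\|u\|_\infty=o(1)$. For $k\ge k_0$, $u$ is within $O(k^{-a})$ of $\mathcal V_k$ in $\|\cdot\|_\circ$.*

*(ii) In both $\|\cdot\|_2$ and $\|\cdot\|_\circ$, the $T_j$ are uniformly bounded and $\|T_j(B\phi)-\phi\|\le n^{-\eta/3}\|\phi\|$ for $\phi\in\mathcal V_{k_j}$. Under H, $|\Pi_j|\lesssim k_j$, and $\Pi_j$ vanishes for points in different cubes.*

**Lemma 2** (The recursion). *Let $t_j=k_j^{-a}\log^3n+\delta^2$. Then:*

*(i) $\|\bar U_j\|_\circ\lesssim t_j$ and $\|u-\bar U\|_\circ+\|A-\sum_jB_{h_j}\bar U_j\|_\circ\lesssim t_J$.*

*(ii) $[U_j]\lessapprox n^{-1/2}$ and $[U-T_J\sum_jB_{h_j}U_j]\lessapprox n^{-1/2-\eta/3}$. Under H, $|U_j|_*^2\lessapprox k_j/n$.*

*(iii) For a new observation and $\phi\in\mathcal V_{k_J}$, $E[\phi(w)^2(R-\psi)^2]\lessapprox n^{-\eta}\|\phi\|_2^2$.*

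The next three lemmas concern Algorithm 2.2. There $a^*<a\le1/2$, so $\gamma>1$ and $b,c>0$. Moreover $\delta^2\lessapprox n^{-a}$, so $t_j\lessapprox k_j^{-a}$. Since $\delta\ge n^{-1/4}$, we have $Nh^3\ge1$ on $\mathcal B$. Define
$$\mathcal E(h,k)=\min(h^\gamma,k^{-c})+h^{\gamma-1}\min(\delta,k^{-a})+\delta^\gamma .$$

**Lemma 3** (Least squares fits). *With probability tending to one, every copy of $F_h$, $\dot F_h$ and $\hat\pi$ has bounded mean and pointwise variance $\lessapprox n^{-\eta}$. Up to powers of $\log n$, they also satisfy these bounds:*

| $X$ | Target | Supremum of the bias | $[X]$ |
|---|---|---|---|
| $F_h$ | $E[\Delta_h(e)\mid w]$ | $\mathcal E(h,Nh)$ | $(nh)^{-1/2}$ |
| $\dot F_h$ | $-E[\Delta_h'(e)\mid w]$ | $\mathcal E(h,Nh^3)/h$ | $(nh^3)^{-1/2}$ |
| $\hat\pi$ | $\pi$ | $N^{-b}$ | $n^{-1/2}$ |

Call a quantity *negligible* if it is $O(n^{-1/2-\kappa})$, with one $\kappa>0$ serving for all small $\eta$.

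**Lemma 4** (Use of the threshold). *Uniformly in $h\in\mathcal B$ and $j,l\le J$, the following are negligible:*

*(a) $\delta^{(1+\gamma)\wedge3}$, $k_J^{-2a}$ and $k_J^{-a}N^{-b}$;*

*(b) $\{(Nh)^{-a}+k_J^{-a}\}\,\mathcal E(h,Nh)$;*

*(c) $k_J^{-a}\delta\,\mathcal E(h,Nh^3)/h$;*

*(d) $(k_jk_l)^{-a}h_{jl}^{\gamma-1}$.*

**Lemma 5** (Density estimates). *Let $\Gamma_j=B_{h_j}+\sum_{h\in\mathcal B,\,h<h_j}F_h$. Then $k_j^{-a}\|\bar\Gamma_j-B\|_\infty$ and $k_J^{-a}\|\bar V-1/f\|_\infty$ are negligible, and*
$$|\Gamma_j-f|_*+|V-1/f|_*\lessapprox n^{-\eta/2},\qquad [\Gamma_j]+[V]\lessapprox(n\delta)^{-1/2}.$$

## B Proofs for Section 3

### B.1 Proof of Theorem 2

We have $\hat v\in\mathcal V_{k_J}$ and $\langle\hat v,\phi\rangle=LT_J\phi$, so $\|\hat v\|_2\lesssim1$. Taking $\phi=Bd$ gives $\langle\hat v,Bd\rangle\to1$, so $\|\hat v\|_2\gtrsim1$. Also $\|\hat v\|_4\lesssim1$. Under O this is norm equivalence, and under H Lemma 1(ii) shows that $\hat v$ is bounded.

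Let $E'$ integrate over a new observation only. Then
$$\check\alpha_\tau-\alpha_\tau=L\Big\{U-u+T_J\Big(A-\sum_jB_{h_j}U_j\Big)\Big\}+(\mathbb E_n-E')[\hat vR].$$
By Lemma 2(i), the first term has mean $O(t_J)=o(n^{-1/2})$. By Lemma 2(ii), its standard deviation is $o(n^{-1/2})$.

Lemma 2(iii) and $E[(\psi-\psi^0)^2\mid w]\lesssim|u|$ give $E[\hat v^2(R-\psi^0)^2]\to0$. So the second term is $\mathbb E_n[\hat v\psi^0]+o_P(n^{-1/2})$. Lyapunov's theorem and Chebyshev's inequality for $\mathbb E_n[\hat v^2]$ give (3). $\square$

### B.2 Proof of Theorem 1(i)

If $a^*=1/2$, apply Theorem 2. Otherwise put $X=U-u$ and $X_0(z)=X(0,z)$. Then $d\{\hat\alpha(z)-\alpha_\tau\}=X-X_0$, and
$$\mathbb E_n[\iota d]\,(\check\alpha_\tau-\alpha_\tau)=\mathbb E_n[\iota(X-X_0+V\Psi)].\tag{6}$$
Define
$$\tilde\Gamma_j=\Gamma_j+\tfrac12\sum_lU_l'\dot B_{h_{jl}},\qquad W=E'[\Psi\mid w]=A-\sum_jU_j\tilde\Gamma_j,\qquad H=X+VW.$$
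Given the auxiliary data, the right side of (6) has mean
$$\langle\iota,H\rangle-\langle\hat\omega,(\pi-\hat\pi)X_0\rangle.\tag{7}$$

*Step 1 (Mean of $H$).* By independence, (4), and Lemmas 2(i), 4(d) and 5,
$$\bar W=A-B\bar U-\tfrac12\dot B\bar U^2+\text{negligible},$$
uniformly in $w$. Since $|u|+|\bar U|\lesssim\delta$, Taylor's formula gives
$$A-B\bar U-\tfrac12\dot B\bar U^2=G(u)-G(\bar U)+O(\delta^{(1+\gamma)\wedge3})=-f\bar X+O\big(\bar X^2+\delta^{(1+\gamma)\wedge3}\big).$$
Now $\|\bar X\|_\infty\lessapprox k_J^{-a}$, so Lemma 4(a) yields $\bar H=\bar X(1-\bar Vf)+\text{negligible}$. By Lemma 5, $\|\bar H\|_\infty$ is negligible.

*Step 2 (Fluctuation of $H$).* Write
$$H=VA-u+\sum_jU_j(1-V\tilde\Gamma_j).$$
The functions $U_j$, $V$ and $\tilde\Gamma_j$ are independent. Lemmas 2 and 5 and the product rule of Lemma 6 give
$$|1-V\tilde\Gamma_j|_*\lessapprox n^{-\eta/2},\qquad [V\tilde\Gamma_j]\lessapprox(n\delta)^{-1/2}.$$
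Since $\|A\|_\infty+\|\bar U_j\|_\infty\lesssim\delta$, Lemma 6 then gives
$$[H]\lessapprox n^{-1/2-\eta/2}+\delta(n\delta)^{-1/2}=o(n^{-1/2}).$$
The function $\iota$ is independent of $H$, and $|\iota|_*\lesssim1$. So the first term of (7) is $o_P(n^{-1/2})$.

*Step 3 (The propensity term).* The mean of $(\pi-\hat\pi)X_0$ is $\lessapprox N^{-b}k_J^{-a}$, which is negligible. By Lemmas 2, 3 and 6,
$$[(\pi-\hat\pi)X_0]\lessapprox n^{-1/2}\big(n^{-\eta/2}+N^{-b}+k_J^{-a}\big).$$
The weight $\hat\omega$ is bounded and independent of this product. So the second term of (7) is also $o_P(n^{-1/2})$.

*Step 4 (The leading term).* By (4) and Lemmas 2(ii) and 3, uniformly in $w$,
$$E[(\Psi-\psi^0)^2\mid w]\lessapprox\delta+\max_j\frac{k_j}{nh_j}+\max_{j,l}\frac{k_jk_l}{n^2h_{jl}^3}\lessapprox\delta+n^{-\eta}.$$
The quantities $|X|_*$, $|V-1/f|_*$ and $|\iota-\omega(d-\pi)|_*$ tend to zero. By independence, the summand in (6) differs from $\omega(d-\pi)\psi^0/f$ by a term whose second moment tends to zero.

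Direct substitution gives $\omega(d-\pi)/f=v$ and $E[\omega(d-\pi)d]=E[v^2]$. Thus (6) equals $\mathbb E_n[\psi^0v]+o_P(n^{-1/2})$, while $\mathbb E_n[\iota d]=E[v^2]+o_P(1)$. Since $v$ is bounded and $E[v^2]\gtrsim1$, both claims follow. $\square$

### B.3 Proof of Theorem 1(ii) and Corollary 1

The first part of the corollary restates (3). For the other claims we construct two priors with three properties:

- Each gives probability tending to one to $\mathcal P$.
- Under each, $\alpha_\tau$ is constant, and the two constants differ by at least $n^{-1/2}$ times a positive power of $n$.
- The total variation distance between the two marginal laws of the sample tends to zero.

Le Cam's two-point inequality then gives Theorem 1(ii). Under either marginal law, a valid interval contains both constants with probability at least $1-2\xi-o(1)$. This gives the corollary.

Symbols introduced for the estimators are reused here with new meanings. The covariate $z$ is always uniform. The parts of $g_\tau$, $\pi$ and $f$ that vary with $z$ will have Hölder norms tending to zero. A construction for larger $(a,b,c)$ therefore also serves for smaller values.

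In Cases 1 and 2, $d$ is a fair coin and we use the following Gaussian field. Take a smooth $\phi$ supported in $(-1,1)^D$ with $\sum_{j\in\mathbb Z^D}\phi(\cdot-j)^2=1$. For $k$ the $D$-th power of an integer, let
$$\zeta(z)=\sum_{j\in\{0,\dots,k^{1/D}\}^D}\xi_j\,\phi(k^{1/D}z-j),\qquad \xi_j\ \text{i.i.d. }N(0,1).$$
Then $\zeta(z)\sim N(0,1)$ for every $z$. On each of the $k$ grid cubes, $\zeta$ depends only on the coefficients at the corners. If $\delta\asymp k^{-a}/\log n$, the Hölder norm of order $aD$ of $\delta\zeta$ is $o_P(1)$.

**Case 1: $a<1/4$.** Take $k\asymp n^{2/(4a+1)}$ and independent standard normal $\nu_i$. Compare $X_i=\delta\zeta(z_i)+\nu_i$ with $X_i=\sqrt{1+\delta^2}\,\nu_i$. Given the design, both vectors are centered Gaussian, and their covariances agree on the diagonal. The squared Frobenius norm of the difference has expectation $O(\delta^4n^2/k)\to0$. So the total variation distance tends to zero.

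Let $y_i=X_i+d_i\Xi_i$, where the $\Xi_i$ are independent, equal to $0$ with probability $p=(1+\tau)/2$ and to $T$ otherwise. Let $Q_d(s)$ be the $\tau$-quantile of $\sqrt s\,\nu+d\,\Xi$. Both hypotheses obey (2), with $\alpha_\tau=(Q_1-Q_0)(s)$ at $s=1$ and at $s=1+\delta^2$.

We have $Q_0'(1)=\Phi^{-1}(\tau)/2$. Implicit differentiation gives $Q_1'(1)\to\Phi^{-1}(\tau/p)/2$ as $T\to\infty$. For a fixed large $T$, the separation is therefore of order $\delta^2\asymp n^{-4a/(4a+1)}/\log^2n$, and $4a/(4a+1)<1/2$.

**Case 2: $a<1/(2\gamma)$.** Increase $a$ so that $2\gamma<1/a<2+2\gamma$. Set
$$h=n^{-1/(2+2\gamma)+\kappa},\qquad \delta=hn^\kappa,\qquad k\asymp(\delta\log n)^{-1/a}.$$
For small $\kappa>0$, the three quantities
$$k/n,\qquad n\delta^2/k,\qquad n^2h^{4\gamma+2}/k\tag{8}$$
tend to zero polynomially. Indeed, at $\kappa=0$ they equal $h^{2+2\gamma-1/a}$, $h^{1/a-2\gamma}$ and $h^{1/a-2}$ up to logarithms.

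Fix an integer $r>1/\kappa$ and $\Lambda\in C_c^\infty(-1,1)$ with $\Lambda^{(r-1)}(0)\ne0$. Scale it so that $\Lambda^{(r)}$ has Hölder norm of order $\gamma$ at most one. Put
$$t_\tau=\sqrt2\,\Phi^{-1}(\tau),\qquad \chi(t)=h^\gamma\Lambda^{(r)}\big((t-t_\tau)/h\big).$$
Under hypothesis $\theta\in\{0,1\}$, let $y-\delta\zeta(z)$ have the $N(0,2)$ density plus $\theta d\chi$. Since $\int\chi=0$ and $\int_{-\infty}^{t_\tau}\chi=h^{1+\gamma}\Lambda^{(r-1)}(0)$, the two values of $\alpha_\tau$ differ by order $h^{1+\gamma}=n^{-1/2+\kappa(1+\gamma)}$.

To compare the mixtures we reveal more data. Let $g_i=\delta\zeta(z_i)$ and $X_i=g_i+\nu_i$. Let $\varphi$ be the standard normal density, and take $\varpi\in C_c^\infty(-1,1)$ with $\int\varpi\varphi=1$. Draw $y_i$ from the density
$$\varphi(y-X_i)+\theta s_i(y),\qquad s_i(y)=d_i\,\chi(y-g_i)\,\varpi(X_i-g_i).$$
On the support of $s_i$ we have $|y-X_i|\le|t_\tau|+2$, so this is a density for large $n$. Integrating out $\nu_i$ recovers hypothesis $\theta$.

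With probability tending to one, each cube holds at most $2n/k$ points. Given $(d_i,z_i,X_i)_{i\le n}$, the vector $\xi$ is then Gaussian with precision matrix at most $(1+Cn\delta^2/k)I\preceq2I$. So we can write $\xi=\xi'+\xi''$, where $\xi''\sim N(0,I/2)$ is independent of $\xi'$ and of these data. Reveal $\xi'$ too. The law of the revealed variables does not depend on $\theta$, and we condition on them.

Under $\theta=0$ the $y_i$ are now independent. The chi-squared divergence of $\theta=1$ from $\theta=0$ equals
$$E\prod_i(1+Y_i)-1,\qquad Y_i=\int\frac{s_i(y)\tilde s_i(y)}{\varphi(y-X_i)}\,dy,$$
where $\tilde s_i$ uses an independent copy of $\xi''$. We have $|Y_i|\lesssim\int\chi^2\lesssim h^{2\gamma+1}$. Each $g_i$ is conditionally normal with variance $\delta^2/2$. Integrating by parts $r$ times in $g_i$ gives $|Es_i(y)|\lesssim(h/\delta)^r\le1/n$. Hence $0\le EY_i\lesssim n^{-2}$.

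Color the cubes by the parities of their coordinates. Cubes of one color share no corner, so their sums of $Y_i$ are independent. Each such sum is $O(nh^{2\gamma+1}/k)$. Hölder's inequality over the $2^D$ colors and Hoeffding's lemma give
$$E\prod_i(1+Y_i)\le E\exp\Big(\sum_iY_i\Big)\le\exp\big(C/n+Cn^2h^{4\gamma+2}/k\big).$$
This tends to one by (8).

**Cases 3 and 4.** It remains to treat $a+(1-\frac1{2\gamma})c<1/2$ (Case 3) and $a+b<1/2$ (Case 4) when the first two cases do not apply. After a slight increase of the indices, $a>\max\{1/4,1/(2\gamma)\}$ and $b,c>0$.

Let $t=c$ in Case 3 and $t=b$ in Case 4. Define $\bar k$ by $\bar k^{-a-t}=n^{-1/2+\kappa}$, and set
$$\delta=\frac{\bar k^{-a}}{\log n},\qquad \mu=\frac{\bar k^{-t}}{\log n},\qquad \vartheta=n^{-3\kappa},\qquad k\asymp\bar k\vartheta^D.$$
Put $h=\bar k^{-c/\gamma}$ in Case 3 and $h=1$ in Case 4. At $\kappa=0$, $nh/k$ is of order $\bar k^{2a+2c-c/\gamma-1}$ or $\bar k^{2a+2b-1}$, and both exponents are negative. So for small $\kappa$ and large $n$,
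$$nh/k\le n^{-3\kappa}.\tag{9}$$

Divide $[0,1]^D$ into $k$ equal cubes. Take a smooth $\phi$ with values in $[0,1]$ that vanishes near their boundaries and equals one outside a set of measure $O(\vartheta)$. Its derivatives of order $r$ can be taken to be $O(\bar k^{r/D})$. On cube $j$ let $\zeta=\xi_j\phi$, with independent uniform signs $\xi_j$. For $\theta=\pm1$ and $\tilde d=2d-1$, set
$$q=\delta(\zeta-\theta\tilde d\mu),\qquad s=\theta\tilde d\mu\zeta .$$
Then $\alpha_\tau=-2\theta\mu\delta$, which gives the required separation. Also
$$(1+s)q=\delta(1-\mu^2)\zeta-\theta\tilde d\mu\delta(1-\zeta^2).\tag{10}$$

Fix a smooth positive density $p$ with $\tau$-quantile zero. Take it constant near zero, with $|p^{(r)}|\le C_rp$ for all $r$. Put $S=-p'/p$. Under the reference law $P_0$, let $z$ be uniform, $d$ fair and $y\sim p$, all independent. Consider the density relative to $P_0$
$$1+(1+s)\,q\,S(y)+s\,\Lambda'(y/h).\tag{11}$$

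*In Case 3*, take $\Lambda\in C_c^\infty(\mathbb R)$ with $\Lambda(x)=x$ near zero. The inequalities on $a$ and $c$ force $c<1/2<\min(a\gamma,2a)$. Hence $\delta=o(h)$ and $\delta^2\le\mu$. Under (11), $\pi\equiv1/2$. For $|y|$ below a fixed multiple of $h$, the conditional distribution function is $\tau+p(0)(1+s)(y-q)$. So the conditional $\tau$-quantile is exactly $q$.

The error density at $x$ is
$$p(x+q)-(1+s)q\,p'(x+q)+p(0)\,s\,\Lambda'\big((x+q)/h\big).$$
It lies in $\mathcal H(\gamma)$ because $\mu=o(h^\gamma)$. The derivative of $p(x+q)-qp'(x+q)$ in $q$ is $-qp''(x+q)$. Therefore every derivative of positive order of the error density in $\zeta$ is $O(\delta^2+\mu)=O(\mu)$. Its varying part thus has Hölder norm $O(\mu\bar k^c)=o(1)$ of order $cD$ in $z$. So (11) belongs to $\mathcal P$.

*In Case 4*, take $\Lambda'\equiv1$. Use the law with $\pi=(1+\theta\mu\zeta)/2$ and $y=q+\epsilon$, where $\epsilon\sim p$ is independent of $w$. It belongs to $\mathcal P$. Its relative density $(1+s)p(y-q)/p(y)$ differs from (11) by $O(\delta^2)$ uniformly. By (9), $\bar k\ge n$, so $n\delta^4\to0$. Replacing this law by (11) therefore changes the law of the sample by $o(1)$ in Hellinger distance.

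In both cases we may drop the last term of (10) from (11), since $n\vartheta\mu^2\delta^2\le n^{-\kappa}$. What remains on cube $j$ is $1+\xi_j(W_1+\theta W_2)$, where
$$W_1=\delta(1-\mu^2)\phi\,S(y),\qquad W_2=\tilde d\mu\phi\,\Lambda'(y/h).$$
By (9), Lemma 7 applies with $\sigma_1^2\asymp\delta^2$ and $\sigma_2^2\asymp\mu^2h$. It bounds the Kullback–Leibler divergence by a multiple of $n^2\delta^2\mu^2h/k\le n^{-\kappa}$. $\square$

## C Auxiliary Inequalities

We use the following form of the matrix Bernstein inequality [18]. Suppose i.i.d. symmetric matrices of dimension $O(n)$ satisfy $\|Y\|\le T$ and $\|EY^2\|\le T$, with $T\log n\le m$. Then $\|\mathbb E_mY-EY\|\lesssim\sqrt{T\log n/m}$ with probability at least $1-n^{-2}$.

**Lemma 6** (Products). *For independent random functions $X$ and $Y$,*
$$|XY|_*\le|X|_*|Y|_*,\qquad [XY]\le[X]\,|Y|_*+\|\bar X\|_\infty[Y].$$

**Proof.** The first claim is immediate. For the second, write $XY-\bar X\bar Y=(X-\bar X)Y+\bar X(Y-\bar Y)$. Conditioning on $Y$ gives
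$$E\langle X-\bar X,Y\phi\rangle^2\le[X]^2E\|Y\phi\|_2^2\le[X]^2|Y|_*^2\|\phi\|_2^2.$$
Multiplication by $\bar X$ has norm at most $\|\bar X\|_\infty$. $\square$

**Lemma 7** (Two sign mixtures). *Let $k$ cubes have probability $1/k$ each under $P_0$. For $r=1,2$ suppose that*
$$|W_r|\le1/4,\qquad E_0[W_r\mid z]=0,\qquad E_0[W_r^2\mid z]\le\sigma_r^2\le k/n.$$
*Draw independent uniform signs $\xi_j$, and then $n$ observations with relative density $1+\xi_j(W_1+\theta W_2)$ on cube $j$. Their marginal laws $P_\theta$ satisfy $\mathrm{KL}(P_+,P_-)\lesssim n^2\sigma_1^2\sigma_2^2/k$.*

**Proof.** Replacing $\xi$ by $\theta\xi$ exchanges $W_1$ and $W_2$, so assume $\sigma_2\le\sigma_1$. After $i$ observations, the posterior mean of the sign of a cube $Q$ is
$$m_\theta=\tanh\sum_{l\le i}1\{z_l\in Q\}\operatorname{artanh}(W_{1l}+\theta W_{2l}).$$
The next observation has relative density $1+m_\theta(W_1+\theta W_2)\ge1/2$ on $Q$. The two such densities differ by $(m_+-m_-)(W_1-W_2)+2m_+W_2$. So each term in the chain rule for KL is at most a multiple of
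$$\sigma_1^2\max_QE_+(m_+-m_-)^2+\sigma_2^2\max_QE_+m_+^2 .$$

Given $\xi$, the summands defining $m_+$ are i.i.d. Since $|\operatorname{artanh}x-x|\le x^2$ for $|x|\le1/2$, their means and second moments are $O(\sigma_1^2/k)$. Hence $E_+m_+^2\lesssim n\sigma_1^2/k$.

The difference of the summands for $\theta=\pm$ is $1_Q\{2W_2+O(|W_1W_2|+W_2^2)\}$. It has mean $O(\sigma_1\sigma_2/k)$ and second moment $O(\sigma_2^2/k)$. Since $\tanh$ is Lipschitz and $n\sigma_1^2\le k$, we get $E_+(m_+-m_-)^2\lesssim n\sigma_2^2/k$. Now sum over $i$. $\square$

## D Proofs for Appendix A

**Proof of Lemma 1.** (i) This is a standard convexity argument; compare [5]. Put $t=k_0^{-a}\log^{11/4}n$, so that $\sqrt{k_0\log n/m}=o(t)$ and $t=o(\delta)$.

Under H, work on each cube with rescaled monomials and their products with $d$, collected in $\mathbf x$. Choose $\beta^0$ with $|\mathbf x'\beta^0-q|\lesssim k_0^{-a}$. Consider the subgradient $\mathbf x(1\{y\le\mathbf x'\beta\}-\tau)$. On the sphere $\|\beta-\beta^0\|=t$, its mean given the cube has inner product $\gtrsim t^2$ with $\beta-\beta^0$.

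With probability tending to one, every cube holds $\gtrsim m/k_0$ points. The Vapnik–Chervonenkis inequality then puts the average subgradient within $O(\sqrt{k_0\log n/m})$ of its mean, uniformly in $\beta$ and over cubes. By convexity, all minimizers lie inside the spheres.

Under O, let $\beta^0$ be the truncated coefficient vector. Summing over dyadic blocks gives $\sum_{j>k}|\beta_j|\lesssim k^{1/2-a}$. So $\|\mathbf x'\beta-q\|_\infty\lesssim\sqrt{k_0}\,t=o(1)$ on the ball of radius $t$. On this ball the excess check loss is of order $\|\mathbf x'\beta-q\|_2^2$. On the sphere it therefore exceeds its value at $\beta^0$ by $\gtrsim t^2$. Symmetrization and contraction bound the empirical fluctuation by $O_P(t\sqrt{k_0/m})=o_P(t^2)$, and convexity applies again.

The approximation claim follows because $\hat q\in\mathcal V_k$ for $k\ge k_0$.

(ii) The kernel $\Pi_j$ does not depend on the basis, so take $\mathbf x$ orthonormal. Then $\|\mathbf x\|^2\lesssim k_j$. Apply the matrix Bernstein inequality with $T\asymp k_j/h_J\le N$. With (4), this gives
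$$\big\|\mathbb E_m[K_{h_J}(e)\mathbf x\mathbf x']-E[B\mathbf x\mathbf x']\big\|\lessapprox n^{-\eta/2}.$$
By (i), $B$ is bounded above and away from zero. The $L_2$ claims follow. Under H, choose the basis cube by cube. The matrices are then block diagonal with blocks of bounded size. Equivalence of norms on each cube gives the remaining claims. $\square$

**Proof of Lemma 2.** *Step 1 (Means).* Put
$$r_j=u-\sum_{l<j}\bar U_l,\qquad \xi_j=A-Bu+\sum_{l<j}(B-B_{h_l})\bar U_l .$$
The recursion is linear and each step uses new data. Hence $\bar U_j=T_j(Br_j+\xi_j)$. The function $r_j$ is within $O(k_j^{-a})$ of $\mathcal V_{k_j}$. By Lemma 1, (4) and (5),
$$\|r_{j+1}\|_\circ\le n^{-\eta/3}\|r_j\|_\circ+Ct_j+C\sum_{l<j}h_l\|\bar U_l\|_\circ ,$$
where we may take $C\ge1$.

Since $a\le1$, $h_lt_l$ is nondecreasing and $t_j\le\lambda t_{j+1}$. Suppose that $\|r_l\|_\circ\le2\lambda Ct_l$ for $l\le j$, which is true for $j=0$. As $\bar U_l=r_l-r_{l+1}$, the last sum is $O(Jh_Jt_j)=o(t_j)$. So $\|r_{j+1}\|_\circ\le2Ct_j\le2\lambda Ct_{j+1}$ for large $n$, and the induction closes. Part (i) follows, because $A-\sum_jB_{h_j}\bar U_j=Br_{J+1}+\xi_{J+1}$.

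*Step 2 (Fluctuations).* Put $Z_j=\sum_{l<j}(U_l-\bar U_l)$ and $T_{J+1}=T_J$. Then $Z_{j+1}=Y_j+\nu_j$, where
$$Y_j=Z_j-T_j\sum_{l<j}B_{h_l}(Z_{l+1}-Z_l),\qquad \nu_j=U_j-T_j\Big(A-\sum_{l<j}B_{h_l}U_l\Big).$$
Replace $B_{h_l}$ by $B$ using (4), and apply Lemma 1(ii). For $j\le J+1$ this gives
$$[Y_j]\le2n^{-\eta/3}\max_{l\le j}[Z_l].\tag{12}$$

Suppose that $[Z_l]\le C_1m^{-1/2}$ for $l\le j$. Point evaluation on $\mathcal V_{k_l}$ has norm $O(\sqrt{k_l})$, so $\mathrm{Var}\,U_l(w)\lesssim C_1^2k_l/m$ for $l<j$. Also $\|\bar U_l\|_\circ^2\lessapprox k_0/n$. For $\phi\in\mathcal V_{k_J}$, (4) and (5) therefore give
$$E[\phi^2(R_j-\psi)^2]\lessapprox\|\phi\|_2^2\max_l\frac{k_l}{nh_l}\le n^{-\eta}\|\phi\|_2^2.\tag{13}$$
In particular $E[\phi^2R_j^2]\le4\|\phi\|_2^2$ for large $n$.

By symmetry of $\Pi_j$, $\langle\nu_j,\phi\rangle$ is a conditionally centered average of $m$ copies of $(T_j\phi)R_j$. Thus $[\nu_j]\le Cm^{-1/2}$, with $C$ not depending on $C_1$. Taking $C_1=2C$ and using (12) closes the induction. Parts (ii) and (iii) follow from these bounds and from (12) and (13) at $j=J+1$. $\square$

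**Proof of Lemma 3.** By the matrix Bernstein inequality, all the empirical Gram matrices are within $o(1)$ of the identity in orthonormal bases. Each cube then holds $O(m/k)$ points. The fit $S_k[Y](w)$ is a sum over the cube of $w$ with weights $O(k/m)$, and it reproduces $\mathcal V_k$.

Its bias is therefore at most a multiple of the uniform distance from $E[Y\mid w]$ to $\mathcal V_k$. If $\mathrm{Var}(Y\mid w)\le\sigma^2$, its pointwise variance is $O(\sigma^2k/m)$. Independence across cubes and Cauchy–Schwarz give $[S_k[Y]]^2\lesssim\sigma^2/m$. With (4), this proves all the variance claims and the claims for $\hat\pi$.

It remains to approximate the other two targets. Put $\beta(t\mid w)=\int\Delta_h(x)f(x+t\mid w)\,dx$. The targets are $\beta^{(i)}(-u\mid w)$ for $i=0,1$. Move the derivatives onto $\Delta_h$, and for $h<1$ use its vanishing moments. For each fixed $r$ this shows that $|\beta^{(r)}|\lesssim h^{\gamma-r}$. It also shows that $\beta^{(r)}(0\mid d,\cdot)$ has Hölder norm $O(h^{-r})$ of order $cD$. In particular the targets, and hence the means of the fits, are bounded.

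Since $|u|\le\delta\le h$, Taylor's formula gives
$$\beta^{(i)}(-u\mid w)=\sum_{r<\lceil\gamma\rceil}\beta^{(r+i)}(0\mid w)\frac{(-u)^r}{r!}+O(h^{-i}\delta^\gamma).$$
In each treatment arm, make two replacements on each cube.

- Replace $\beta^{(r+i)}(0\mid\cdot)$ by a polynomial of degree $\lceil cD\rceil$, possibly zero. The error is $O(h^{-r-i}\min(h^\gamma,k^{-c}))$.
- Replace $u$ by a polynomial of degree $\lceil aD\rceil$, possibly zero. The error is at most $\delta$ and is also $\lessapprox k^{-a}$.

The result lies in $\mathcal V_k$, because $d$ is binary. As $\delta\le h$, the total error is $\lessapprox h^{-i}\mathcal E(h,k)$. $\square$

**Proof of Lemma 4.** Replacing $N$ and $k_J$ by $n$ changes each expression by at most a factor $O(n^{C\eta})$. So it suffices to treat $N=k_J=n$.

(a) These claims follow from $a>1/(2\gamma)$, $a>1/4$ and $a+b>1/2$.

(b) Put $\nu=a+(1-\frac1{2\gamma})c-\frac12>0$. A weighted geometric mean gives
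$$\min(h^\gamma,k^{-c})\le h^{1/2}k^{a-1/2-\nu}.\tag{14}$$
With $k=nh\ge k_0$, the first part of $k^{-a}\mathcal E(h,k)$ is at most $n^{-1/2}k_0^{-\nu}$. The second is at most $(nh)^{-2a}h^{\gamma-1}$. This is monotone in $h\in[\delta,1]$, so it is at most $n^{-2a}+\delta^{1+\gamma}$. The third is at most $\delta^{1+\gamma}$.

(c) Note that $n^{-a}\le\delta^{1+2a}\le\delta^{3/2}$. The second and third parts of $\mathcal E$ each contribute at most $\delta^{(1+\gamma)\wedge3}$. For the first part and $h\ge\delta^{4/5}$, (14) with $k=nh^3\ge1$ gives the bound
$$n^{-1/2}\delta h^{3a-2}\le n^{-1/2}\delta^{3(4a-1)/5}.$$
For $h<\delta^{4/5}$ the contribution is at most
$$n^{-a}\delta h^{\gamma-1}\le\delta^{5/2+4(\gamma-1)/5}\le\delta^{(1+\gamma)\wedge3}.$$

(d) With $x=\sqrt{k_jk_l}\in[k_0,n]$, the expression is $x^{-2a}(x/n)^{2(\gamma-1)/3}$, which is monotone in $x$. At $x=n$ it equals $n^{-2a}$. At $x=k_0$ it is at most $\delta^{2+4(\gamma-1)/3}\le\delta^{1+\gamma}$, because $k_0/n\le\delta^2$. $\square$

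**Proof of Lemma 5.** Let $\underline h=\min\mathcal B\asymp\delta$. Replacing each $F_h$ by its target turns $\Gamma_j$ into $B_{\min(h_j,\underline h)}$, by telescoping. Hence
$$\|\bar\Gamma_j-B\|_\infty\lessapprox\delta^\gamma+\max_{h\in\mathcal B,\,h<h_j}\mathcal E(h,Nh).$$
In this maximum $k_j>Nh$. Lemma 4(a,b) now gives the bias claim for $\Gamma_j$.

Next, $\sum_h\Delta_h=K_{\underline h}$ and $f=B+u\dot B+O(\delta^{\gamma\wedge2})$. By (4), independence, and Lemmas 2 and 3,
$$\|E\hat f-f\|_\infty\lessapprox\delta^{\gamma\wedge2}+k_J^{-a}+\max_{h\in\mathcal B}\big\{\mathcal E(h,Nh)+\delta\,\mathcal E(h,Nh^3)/h\big\}.$$
Multiplied by $k_J^{-a}\le\delta$, this is negligible by Lemma 4(a–c).

Since $k_j^{-a}\ge n^{-1/2}$, both biases are $O(n^{-\kappa})$. For small $\eta$, Lemmas 2, 3 and 6 and $|B-f|\lesssim\delta$ then give
$$|\Gamma_j-f|_*+|\hat f-f|_*\lessapprox n^{-\eta/2},\qquad [\Gamma_j]+[\hat f]\lessapprox(n\delta)^{-1/2}+\delta(n\delta^3)^{-1/2}\lesssim(n\delta)^{-1/2}.$$

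Finally put $X_s=1-\hat f^{(s)}/M$ and $x=1-f/M\in[0,1-M^{-2}]$. For large $n$, $|X_s|_*\le1$. Telescoping, independence and Lemma 6 give
$$\Big\|\prod_{s\le r}\bar X_s-x^r\Big\|_\infty\le\sum_{s\le r}\|\bar X_s-x\|_\infty,\qquad \Big|\prod_{s\le r}X_s-x^r\Big|_*\le\sum_{s\le r}|X_s-x|_*,\qquad \Big[\prod_{s\le r}X_s\Big]\le\sum_{s\le r}[X_s].$$
We have $1/f=M^{-1}\sum_{r\ge0}x^r$, and the tail beyond $\log^2n$ is smaller than every power of $n$. Summing over $r$ proves the claims for $V$. $\square$
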